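\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\qed{\hfill$\square$\medskip}
\def\tE{\widetilde{E}}
\def\tO{\widetilde{\Omega}}
\def\tg{\tilde{\gamma}}

\begin{document}

\title{Marchal's theorem under parity constraints and multiplicity
of motions in the planar $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar Newtonian $N$-body problem with arbitrary masses.
We prove that Marchal's theorem withstands a class of topological
constraints: if the parities of the winding numbers of disjoint pairs of
bodies are prescribed, then the only collisions of an action minimizer are
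elastic binary bounces. We deduce that almost every configuration is the
starting point of at least $2^{\lfloor N/2\rfloor}$ collision-free
solutions which reach a given configuration in a given time. The same
bound holds for hyperbolic motions with a given limit shape, and for
parabolic motions asymptotic to a given minimal central configuration.
In each case one solution was known. We also obtain relative periodic
motions and multivalued weak KAM solutions.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

We identify the plane with $E=\C$ and consider $N\geq 2$ bodies with masses
$m_1,\dots,m_N>0$ and configuration $x=(r_1,\dots,r_N)\in E^N$. The set of
configurations without collisions is denoted by $\Omega$. On $E^N$ we use
the mass inner product, whose norm is given by $|x|^2=\sum m_i|r_i|^2$.
The potential, the Lagrangian and the Hamiltonian are
\[U(x)=\sum_{i<j}\frac{m_im_j}{|r_i-r_j|},\qquad
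L=\tfrac12|v|^2+U(x),\qquad H=\tfrac12|v|^2-U(x),\]
and Newton's equation reads $\ddot x=\nabla U(x)$. The action of an
absolutely continuous curve is $A(\gamma)=\int L(\gamma,\dot\gamma)\,dt$.
A \textsl{minimal central configuration} is a minimum point $c$ of
$|x|\,U(x)$. We always scale it so that $\nabla U(c)=-\frac29c$, which
means that $t^{2/3}c$ is a solution.

A \textsl{regularized motion} is a continuous curve which solves Newton's
equation outside a discrete set of times, and behaves as follows at each of
these times. No three bodies coincide. The velocities of the non-colliding
bodies, and of the centers of mass of the colliding pairs, are continuous.
For each colliding pair, with $q=r_i-r_j$, the direction $q/|q|$ and the
Kepler energy $\frac12|\dot q|^2-(m_i+m_j)/|q|$ have equal finite limits on
both sides. We call such a collision a \textsl{bounce}. This is the usual
continuation of Levi-Civita.

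Along a regularized motion the argument of $r_i-r_j$ is continuous. We
write $\Theta_{ij}$ for its total increment, plus $2\pi$ for each bounce of
the pair $(i,j)$.

\subsection{Boundary value problems and parity constraints}

Given $x\in\Omega$, we look for motions with $\gamma(0)=x$ which satisfy
one of the following final conditions.
\begin{itemize}
\item[(F)] $\gamma(T)=x_1$, for given $T>0$ and $x_1\in\Omega$.
\item[(H)] $\gamma(t)=ta+O(t^{1/2})$ as $t\to+\infty$, for a given
$a\in\Omega$.
\item[(P)] $\gamma(t)=t^{2/3}c+O(t^{1/2})$ as $t\to+\infty$, for a given
minimal central configuration $c$.
\end{itemize}
Each problem has a collision-free solution. For (F), the $N$-body version
of Lambert's problem, this is Marchal's theorem \cite{Mar,Che,FT}. The
parabolic and hyperbolic cases are theorems of Maderna and Venturelli
\cite{MV09,MV20}, later unified and sharpened by Polimeni and Terracini
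\cite{PT}. All these solutions minimize the action, and the unbounded ones
are calibrated curves of global solutions of the Hamilton-Jacobi equation,
the weak KAM solutions studied in \cite{Mad,MadT,MV20}.

Unconstrained minimization cannot be expected to give more. In case (H),
for instance, the minimizer is unique for almost every $x$ \cite{MV26}.
Yet for two bodies there is a second solution, which passes on the other
side of the center of attraction \cite{Alb}. For $N\geq3$ we know of no
earlier result which gives a second solution for general masses and data.

The natural approach, due to Poincar\'e \cite{Poi}, is to prescribe how the
bodies wind around each other. It works for strong forces; see \cite{LY}
for a recent application to scattering. For the Newtonian potential the
constrained minimizer may collide \cite{Gor,Ven}, and Marchal's averaging
does not apply because it mixes the winding classes. This difficulty has
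been overcome in special settings, such as fixed centers \cite{Bol,ST}, the
restricted problem \cite{CY}, equal masses with symmetries \cite{FGN,Yu},
and three bodies in a range of masses \cite{Chen}. We will show that it can
be overcome for all $N$ and all masses if one prescribes only parities, on
disjoint groups of bodies.

The initial configuration and the final condition determine each
$\Theta_{ij}$ modulo $2\pi$. Choose reference values $\Theta^0_{ij}$, and
let $n_{ij}\in\Z/2\Z$ be the class of $(\Theta_{ij}-\Theta_{ij}^0)/2\pi$.
A \textsl{parity constraint} is a list $\Gamma_1,\dots,\Gamma_k$ of
nonempty sets of pairs $(i,j)$, $i<j$, such that no body appears in two
different sets $\Gamma_l$. Put
\[\nu_N=\max\left\{2^{\lfloor N/2\rfloor},\;1+\tfrac12N(N-1)\right\}.\]

\begin{theorem}\label{main}
Fix the masses and one of the final conditions (F), (H), (P). For every
$x\in\Omega$, every parity constraint and every
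$\varepsilon\in(\Z/2\Z)^k$, there is a regularized motion with at most $k$
bounces which starts at $x$, satisfies the final condition, and has
\[\sum_{(i,j)\in\Gamma_l}n_{ij}=\varepsilon_l\qquad(l=1,\dots,k).\]
For $x$ outside a set of Lebesgue measure zero, all these motions can be
chosen without collisions. In particular, for almost every $x$ the problem
has at least $\nu_N$ distinct collision-free solutions.
\end{theorem}

For $N=2$ and condition (H) there are exactly $\nu_2=2$ regularized
motions. One of them bounces when $r_1-r_2$ initially points in the
direction of $a_1-a_2$, so the exceptional set cannot be dropped. We do not
claim that $\nu_N$ is optimal for $N\geq3$. The method is planar, and it
does not allow the sets $\Gamma_l$ to share bodies.

The motions will be minimizers on a branched cover. Given a parity
constraint, define
\[P_l(x)=\prod_{(i,j)\in\Gamma_l}(r_i-r_j),\qquad
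\tE=\left\{(x,w)\in E^N\times\C^k\mid w_l^2=P_l(x)\text{ for all }l\right\}.\]
The part $\tO$ of $\tE$ lying over $\Omega$ is a covering with $2^k$
sheets. A \textsl{lifted curve} is a continuous curve $\tg=(\gamma,w)$ in
$\tE$ with $\gamma$ absolutely continuous, and its action is $A(\gamma)$.
Marchal's theorem takes the following form on $\tE$.

\begin{theorem}\label{marchal}
Let $\tg=(\gamma,w)$ be a lifted curve on a compact interval, with ends in
$\tO$. Suppose that it minimizes the action among the lifted curves on that
interval with the same ends. Then $\gamma$ is a regularized motion. Each
bouncing pair belongs to some $\Gamma_l$, there is at most one bounce for
each $l$, and at that bounce the two one-sided limits of $w_l/|w_l|$ are
opposite.
\end{theorem}

The idea is that a single collision already makes the sign of $w_l$ free.
We therefore keep one binary collision for each $l$, and remove all the
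others by Marchal's averaging, moving each retained pair as a block. What
remains is a two-body question. It is settled by the comparison of a
collision arc with direct and indirect Kepler arcs, an argument also due to
Marchal (see \cite{FGN,ST}). Branched covers of this kind go back to
Levi-Civita, and were used by Bolotin \cite{Bol} for fixed centers. A
separate argument (proposition \ref{null}) shows that bounces are
exceptional.

Theorem \ref{marchal} also applies to the periodic problem of Poincar\'e.
Here $\Theta_{ij}$ is measured over one period, and $\Theta^0_{ij}=\phi$.

\begin{corollary}\label{periodic}
For all masses, $T>0$ and $\phi\notin2\pi\Z$, there are at least $\nu_N$
regularized motions with $\gamma(t+T)=e^{i\phi}\gamma(t)$ whose parities
$(n_{ij})$ are pairwise distinct. At most two of them are homographic.
\end{corollary}

Maderna \cite{MadT} proved that weak KAM solutions of the critical equation
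are invariant under translations. On the cover there is another group of
symmetries, the changes of sign of the $w_l$, and for this group invariance
fails.

\begin{corollary}\label{wkam}
Let $h=|a|^2/2$ in case (H) and $h=0$ in case (P). For every parity
constraint there is a function $u:\tO\to\R$ such that
\[u(\tg(t_1))-u(\tg(t_2))\leq A(\gamma)+h\,(t_2-t_1)\]
for all lifted curves $\tg:[t_1,t_2]\to\tE$ with ends in $\tO$. From every
point of $\tO$ there starts a lifted regularized motion which satisfies the
final condition and along which equality holds. Thus $u$ is a multivalued
weak KAM solution of $H(x,d_xu)=h$. It is not invariant under any
nontrivial change of signs.
\end{corollary}

\section{Proofs}

We use two classical results. The first is Marchal's theorem
\cite{Mar,Che,FT}: among the curves in $E^N$ with given ends and given time
interval the action has a minimum, and minimizers have no collision at
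interior times.

The second is the asymptotic estimate of Sundman and Sperling (\cite{Spe},
see also \cite[\S6]{FT}). Suppose that a solution defined on $(0,\tau)$
converges, as $t\to0$, to a configuration with $r_i=r_j$. Then there is
$C>0$ such that, as $t\to0$,
\begin{equation}\label{SS}
\xi(t)=t^{-2/3}\,(r_i(t)-r_j(t))\quad\text{satisfies}\quad
C^{-1}\leq|\xi(t)|\leq C,\qquad t\,\dot\xi(t)\to0.
\end{equation}

\subsection{Lifted curves, binary collisions and minimizers}

From now on a parity constraint is fixed.

\subsubsection{Lifted curves}

\begin{lemma}\label{lift}
(a) Let $\tg$ be a lifted curve with ends in $\tO$, and let $\gamma'$ be an
absolutely continuous curve on the same interval with the same ends as
$\gamma$. Suppose that for each $l$, either $P_l(\gamma')$ vanishes at some
time, or $|P_l(\gamma')-P_l(\gamma)|<|P_l(\gamma)|$ at all times. Then
$\gamma'$ has a lift with the same ends as $\tg$.

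(b) If the projections of a sequence of lifted curves converge uniformly on
a compact interval, then so does a subsequence of the lifted curves.

(c) The covering $\tO$ is connected.
\end{lemma}

\textsl{Proof.}
(a) A continuous square root of $P_l(\gamma')$ is obtained by choosing a
branch on each interval where this function does not vanish. If it vanishes
somewhere, the signs at the two ends can be chosen independently. In the
other case, multiply $w_l$ by the principal square root of
$P_l(\gamma')/P_l(\gamma)$.

(b) On an interval where $w_l^2$ varies by at most $\delta$, the function
$w_l$ varies by at most $4\sqrt\delta$. Indeed, either
$|w_l^2|\leq3\delta$ there, or $w_l^2$ stays in a disc at distance at least
$2\delta$ from the origin. Ascoli's theorem applies.

(c) A small loop around a generic point of $\{r_i=r_j\}$, with
$(i,j)\in\Gamma_l$, changes the sign of $w_l$ and of no other coordinate.
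\qed

\subsubsection{Binary collisions}

Let $I$ be a set of disjoint pairs. Let $\Delta_I\subset E^N$ be the
subspace where the two bodies of each of these pairs coincide, and
$\Delta_I^*$ its open subset where there is no other collision. For
$\lambda=(i,j)\in I$ put
\[q_\lambda=r_i-r_j,\qquad\kappa_\lambda=m_i+m_j,\qquad
\mu_\lambda=m_im_j/\kappa_\lambda.\]
If $X$ is the orthogonal projection of $x$ on $\Delta_I$, then
\begin{equation}\label{split}
L=\sum_{\lambda\in I}\mu_\lambda
\left(\tfrac12|\dot q_\lambda|^2+\frac{\kappa_\lambda}{|q_\lambda|}\right)
+\tfrac12|\dot X|^2+W(X,q),
\end{equation}
where $W$ is smooth near $\Delta_I^*$. Newton's equation becomes
\[\ddot X=F(X,q),\qquad
\ddot q_\lambda=f_\lambda(q_\lambda)+g_\lambda(X,q),\qquad
f_\lambda(q)=-\kappa_\lambda\,q/|q|^3,\]
with $F$ and $g_\lambda$ smooth. Moreover $g_\lambda=O(|q_\lambda|)$, since
$g_\lambda$ is the difference of the accelerations that the other bodies
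produce at $r_i$ and at $r_j$.

\begin{lemma}\label{binary}
If a solution on $(0,\tau)$ tends to $y\in\Delta_I^*$ as $t\to0$, then the
limits
\[p=\lim\dot X,\qquad
e_\lambda=\lim\left(\tfrac12|\dot q_\lambda|^2
-\frac{\kappa_\lambda}{|q_\lambda|}\right),\qquad
\theta_\lambda=\lim\,\arg q_\lambda\]
exist, and the data $D=(y,p,e,\theta)$ determine the solution. Every value
of the data has a neighborhood, and a time $\tau>0$, such that the
solutions with data in this neighborhood exist on $(0,\tau]$, with position
and velocity at time $\tau$ Lipschitz in $D$.
\end{lemma}

\textsl{Proof.}
The limit $p$ exists because $\ddot X$ is bounded. We drop the index
$\lambda$. By (\ref{SS}), $|q|$ is increasing and of order $t^{2/3}$, and
$\dot q=O(t^{-1/3})$. The derivative of the Kepler energy is
$g\cdot\dot q=O(t^{1/3})$, so this energy equals $e+O(t^{4/3})$. The
angular momentum $J=q\wedge\dot q$ tends to zero and $\dot J=O(t^{4/3})$.
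Hence $J=O(t^{7/3})$ and $\arg q=\theta+O(t^2)$.

Let $\rho(t,e)$ be the solution of $\dot\rho=(2\kappa/\rho+2e)^{1/2}$ with
$\rho(0)=0$. By scaling, $\rho=t^{2/3}G(e\,t^{2/3})$, where $G$ is smooth
near zero and $G(0)^3=9\kappa/2$. The preceding estimates give
\[\frac{d|q|}{dt}=(2\kappa/|q|+2e)^{1/2}\,(1+O(t^2)),\]
so that $|q(t)|=\rho(t+O(t^3),e)$. With $q^0=e^{i\theta}\rho(t,e)$ we
therefore have
\[X=y+tp+t^2\alpha(t),\qquad q=q^0+t^2\beta(t),\]
where $\alpha$ and $\beta$ are bounded. For such functions, the equations
of motion say that $(\alpha,\beta)$ is a fixed point of the map
\[(\alpha,\beta)\mapsto
t^{-2}\int_0^t(t-s)\,\big(F,\;f(q)-f(q^0)+g\big)\,ds.\]

Consider this map on bounded continuous functions on $(0,\tau]$, with the
supremum norm. On any given ball we have
$\|Df(q)\|=2\kappa/|q|^3=(\frac49+o(1))\,t^{-2}$ as $\tau\to0$. So the
Lipschitz constant of the map is at most $\frac29+o(1)$, while the image of
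zero stays bounded. For small $\tau$ it is thus a contraction of a fixed
ball, locally uniformly in $D$. This gives existence, and also uniqueness,
since the ball can be taken arbitrarily large.

Finally, $\partial_Dq^0=O(t^{2/3})$, and the derivative of
$f(q^0+t^2\beta)-f(q^0)$ with respect to $q^0$ is $O(t^{-2/3})$. The
integrand is therefore uniformly Lipschitz in $D$. The same follows for the
fixed point, and for the position and velocity at time $\tau$.
\qed

\subsubsection{Minimizers with a final condition}

In case (F), choose a point of $\tO$ over $x_1$. A lifted curve on $[t,T]$
is \textsl{admissible} if it ends at this point, and we set $\hat A=A$.

In the other two cases we use the renormalized action of Polimeni and
Terracini \cite{PT}. Let $x_*(s)=(1+s)\,a$ in case (H), and
$x_*(s)=(1+s)^{2/3}c$ in case (P). Choose a square root $\omega_l$ of the
constant $P_l(x_*)/|P_l(x_*)|$. A lifted curve on $[t,+\infty)$, $t\geq0$,
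is \textsl{admissible} if $\psi=\gamma-x_*$ has $\dot\psi\in L^2$ and
$w_l/|w_l|\to\omega_l$ for all $l$. The first condition implies
\begin{equation}\label{sqrt}
|\psi(s)|\leq|\psi(t)|+\|\dot\psi\|_{L^2}\,s^{1/2},
\end{equation}
so $\gamma$ satisfies the final condition. Define
\[S(s,x)=A(x_*|_{[0,s]})+\dot x_*(s)\cdot(x-x_*(s)),\]
\[\hat A(\gamma)=\lim_{s\to+\infty}
\big(A(\gamma|_{[t,s]})-S(s,\gamma(s))\big).\]
Differentiation with respect to $s$ gives
\begin{equation}\label{ren}
\hat A(\gamma)=-S(t,\gamma(t))+
\int_t^{+\infty}\left(\tfrac12|\dot\psi|^2+R\right)ds,\qquad
R=U(\gamma)-U(x_*)-\ddot x_*\cdot\psi.
\end{equation}
The next proof shows that this integral exists in $(-\infty,+\infty]$.

In all three cases, $\hat A$ is the action of any initial arc plus the
value of $\hat A$ on the rest of the curve. We write $V(t,\tilde x)$ for
the infimum of $\hat A$ over the admissible curves which start at
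$\tilde x\in\tE$ at time $t$. A curve attaining this infimum is called a
\textsl{minimizer}. Every final part of a minimizer is a minimizer.

\begin{lemma}\label{exist}
From each point of $\tO$, at any initial time, there starts a minimizer
with $\hat A$ finite.
\end{lemma}

\textsl{Proof.}
By lemma \ref{lift}(c) there are admissible curves with $\hat A$ finite. In
case (F) the direct method applies, thanks to lemma \ref{lift}(b). In the
other cases we claim that
\begin{equation}\label{lower}
R\geq-\left(\tfrac19|\psi|^2+C\right)(1+s)^{-2}.
\end{equation}
In case (H), the inequality $|z+z'|^{-1}\geq|z|^{-1}-|z'|\,|z|^{-2}$ gives
$R\geq-C|\psi|(1+s)^{-2}$, which is enough. In case (P), minimality of $c$
and convexity of $r\mapsto r^{-1/2}$ give
\[U(\gamma)\geq U(x_*)\frac{|x_*|}{|\gamma|}\geq
U(x_*)-\frac{U(x_*)}{2|x_*|^2}\left(2\,x_*\cdot\psi+|\psi|^2\right).\]
Since $U(x_*)/|x_*|^2=\frac29(1+s)^{-2}$ and
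$\ddot x_*=-\frac29(1+s)^{-2}x_*$, this is (\ref{lower}) with $C=0$.

Hardy's inequality states that
$\int|\varphi|^2(1+s)^{-2}\leq4\int|\dot\varphi|^2$ when $\varphi(t)=0$. As
$\frac49<\frac12$, the functional
\[Q(\psi)=\int_t^{+\infty}
\left(\tfrac12|\dot\psi|^2-\tfrac19|\psi|^2(1+s)^{-2}\right)ds\]
is continuous, convex and coercive on the functions $\psi$ with a given
initial value. By (\ref{lower}), $\hat A$ is the sum of $Q$, a constant and
the integral of a nonnegative function. It is thus coercive, and weakly
lower semicontinuous by Fatou's lemma.

By (\ref{sqrt}), after a fixed time all the curves of a minimizing sequence
stay in a narrow cone around $x_*$, over which the sheets of $\tO$ are
disjoint. So the condition $w_l/|w_l|\to\omega_l$ passes to the limit given
by lemma \ref{lift}(b).
\qed

\subsection{Proof of theorem \ref{marchal}}

The curve $\gamma$ has finite action by lemma \ref{lift}(c). For each $l$
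such that $P_l(\gamma)$ vanishes somewhere, choose one pair of $\Gamma_l$
and one time at which this pair collides. Call these collisions
\textsl{marked}. The marked pairs are disjoint. By lemma \ref{lift}(a)
there is $\eta>0$ with the following property:
\begin{itemize}
\item[$(*)$] $A(\gamma)\leq A(\gamma')$ for every curve $\gamma'$ with the
same ends as $\gamma$ which is uniformly $\eta$-close to $\gamma$ and has
all the marked collisions.
\end{itemize}

\begin{lemma}\label{marked}
The marked collisions are the only collisions of $\gamma$.
\end{lemma}

\textsl{Proof.}
Let $J$ be a short compact interval which contains no marked time, and let
$\sigma$ be an unconstrained minimizer on $J$ with the same ends as
$\gamma|_J$. Both curves have oscillation at most
$(2|J|A(\gamma))^{1/2}<\eta/2$. By $(*)$, $\gamma|_J$ is then an
unconstrained minimizer too. Marchal's theorem shows that $\gamma$ is a
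collision-free solution away from the marked times.

Consider now a marked time, say $t=0$. Let $K$ be the set of all the bodies
located at some collision point. Suppose that $K$ is not a pair marked at
time $0$. If $K$ contains such a pair, let $B$ be that pair. Otherwise let
$B$ consist of one body of $K$. In both cases $B$ is a nonempty proper
subset of $K$, and every pair marked at time $0$ is equal to $B$ or
disjoint from it.

Let $\chi$ be a smooth function equal to $1$ on $[-\tau,\tau]$, supported
in a small interval with no other marked time. For small $\delta\in\C$,
translate the bodies of $B$ by $\chi(t)\,\delta$. The resulting curve
$\gamma_\delta$ has all the marked collisions. With $q_{ij}=r_i-r_j$,
\begin{equation}\label{var}
A(\gamma_\delta)-A(\gamma)=
\sum_{i\in B,\;j\in K\setminus B}m_im_j\int_{-\tau}^{\tau}
\left(\frac1{|q_{ij}+\delta|}-\frac1{|q_{ij}|}\right)dt+O(|\delta|).
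\end{equation}

As in \cite{Mar,Che}, we average over $\delta=\epsilon\zeta$, where $\zeta$
is distributed on the unit disc with the probability density
$(2\pi)^{-1}(1-|\zeta|^2)^{-1/2}$ of a charged conductor. The mean of
$|z+\zeta|^{-1}$ equals $\pi/2$ for $|z|\leq1$, and $\arcsin(1/|z|)$ for
$|z|\geq1$. Write this mean as $|z|^{-1}+\Phi(|z|)$. Then
$|\Phi(r)|\leq C\min(r^{-1},r^{-3})$, and
$\Phi(r)\leq(\frac\pi2-1)\,r^{-3}$ for $r\geq1$. Consequently
\[\int_0^{+\infty}\Phi(s^{2/3})\,ds
=\frac32\int_0^{+\infty}\Phi(r)\,r^{1/2}\,dr
\leq\frac32\left(\frac\pi3-2+\frac23\Big(\frac\pi2-1\Big)\right)=\pi-4<0.\]

After the substitution $t=\epsilon^{3/2}s$, the mean of each integral in
(\ref{var}) becomes
\[\epsilon^{1/2}\int_{|s|\leq\tau\epsilon^{-3/2}}
\Phi\left(\epsilon^{-1}|q_{ij}(\epsilon^{3/2}s)|\right)ds.\]
By (\ref{SS}), the argument of $\Phi$ lies between two positive multiples
of $|s|^{2/3}$. Also by (\ref{SS}), along a suitable sequence
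$\epsilon\to0$, common to all pairs, it converges to
$\alpha_\pm|s|^{2/3}$ for $\pm s>0$, with constants $\alpha_\pm>0$
depending on the pair. By dominated convergence the last integral tends to
a limit which is at most
$(\alpha_+^{-3/2}+\alpha_-^{-3/2})(\pi-4)$.

So the mean of (\ref{var}) is at most $-C^{-1}\epsilon^{1/2}+O(\epsilon)$
along this sequence. Some arbitrarily small $\delta$ thus lowers the
action, which contradicts $(*)$.
\qed

Hence all collisions are binary, their pairs belong to the sets $\Gamma_l$,
and there is at most one for each $l$. It remains to prove that they are
bounces at which $w_l$ is reversed. Let $t=0$ be a collision time, and use
the coordinates of (\ref{split}) on a small interval around it. Lemma
\ref{binary} provides the one-sided limits.

Small variations of $X$ can be lifted by lemma \ref{lift}(a). They show
that $\ddot X=F$ in the sense of distributions, so $\dot X$ is continuous.
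Fix a colliding pair, belonging to $\Gamma_l$, and drop the index
$\lambda$. The variations $q(t+s\chi(t))$ of this coordinate alone, with
$\chi$ a test function, can be lifted for the same reason. They show that
the distributional derivative of the Kepler energy is the integrable
function $g\cdot\dot q$. So this energy is continuous.

Near the collision we have $P_l=qP'$ with $P'\neq0$. Fix a smooth branch of
$\sqrt{P'}$ and write $w_l=z\sqrt{P'}$, so that $z$ is continuous and
$z^2=q$. The one-sided limits of $z/|z|$ exist. Suppose that they are not
opposite. Let $t_-<0<t_+$ be the times near $0$ at which $|q|=\epsilon$.
Then $t_\pm=O(\epsilon^{3/2})$, and there is $b>0$ such that
\[|z(t_+)-z(t_-)|\leq(2-b)\,\epsilon^{1/2}\]
for all small $\epsilon$. On the other hand,
\[\tfrac12|\dot q|^2+\kappa/|q|\geq2\sqrt{2\kappa}\,|\dot z|,\]
with equality when the Kepler energy is zero. The length of $z$ on
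$[t_-,t_+]$ is at least $2\epsilon^{1/2}$.

Replace this arc of $z$ by its chord, traversed with zero Kepler energy.
The Kepler term of the action decreases by at least
$2\mu\sqrt{2\kappa}\,b\,\epsilon^{1/2}$. The chord takes a time
$O(\epsilon^{3/2})$, so the later part of $z$ must be shifted in time by
$O(\epsilon^{3/2})$. We absorb this shift by a smooth change of time on a
fixed interval away from the collision, which changes the Kepler term by
$O(\epsilon^{3/2})$.

All the other coordinates of (\ref{split}) are left unchanged. Since $q$ is
H\"older continuous with exponent $2/3$, it has moved by $O(\epsilon)$, and
the integral of $W$ changes by $O(\epsilon)$. The new curve is lifted by
$w_l=z\sqrt{P'}$, with the other components of $w$ unchanged, because they
do not involve these two bodies. For small $\epsilon$ it has the same ends
as $\tg$ and a smaller action, a contradiction.

Therefore the limits of $z/|z|$ are opposite. It follows that the limits of
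$w_l/|w_l|$ are opposite and that those of $q/|q|$ are equal. This proves
theorem \ref{marchal}.
\qed

\subsection{Proof of theorem \ref{main}}

Take a minimizer starting over $x$ at time $0$. Theorem \ref{marchal}
applies to it on $[0,T]$ in case (F), and on $[0,s]$ for all large $s$ in
the other cases. It is therefore a regularized motion with at most $k$
bounces. Because $w_l$ is reversed at its bounce, the total increment of
$\arg w_l$ is $\frac12\sum_{\Gamma_l}\Theta_{ij}$ modulo $2\pi$. Hence the
$2^k$ choices of the initial point over $x$ give the $2^k$ values of
$\varepsilon$.

Let $\Sigma\subset(\Z/2\Z)^{N(N-1)/2}$ be the set of the vectors $(n_{ij})$
obtained from all the parity constraints. Taking for the $\Gamma_l$ the
single pairs $(1,2),(3,4),\dots$, we see that $\Sigma$ has at least
$2^{\lfloor N/2\rfloor}$ elements. Taking $k=1$ and $\Gamma_1$ arbitrary,
we see that no nonzero linear form is constant on $\Sigma$. So $\Sigma$
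spans the whole space affinely, and has at least $1+N(N-1)/2$ elements.

There are finitely many parity constraints, so the following proposition
completes the proof.

\begin{proposition}\label{null}
The set of $x\in\Omega$ over which there starts, at time $0$, a minimizer
having a collision has measure zero.
\end{proposition}

\textsl{Proof.}
Let $\tg$ be such a minimizer and $t_0$ its first collision time. We may
fix the set $I$ of pairs which collide at that time, and we denote their
number by $m$. Then $y=\gamma(t_0)\in\Delta_I^*$, and
$\dim\Delta_I=2N-2m$. Let $p=\dot X(t_0)$, let $e$ and $\theta$ be the
Kepler energies and directions of the colliding pairs, and let $H_0$ be the
energy of $\gamma$. Note that
\begin{equation}\label{energy}
H_0=\tfrac12|p|^2-W(y,0)+\sum_{\lambda\in I}\mu_\lambda e_\lambda.
\end{equation}
The part of $\tE$ over $\Delta_I^*$ is a finite unbranched covering, since
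each $P_l$ is either identically zero or nowhere zero on $\Delta_I^*$.

\textsl{Step 1: the set $\mathcal G$ of all the triples $(t_0,y,\theta)$ is
null in $\R\times\Delta_I\times(\R/2\pi\Z)^m$.}
Suppose that two minimizers pass through the same point over $y$ at time
$t_0$. Their final parts have the same value of $\hat A$. So the first
curve up to $t_0$, followed by the second one, is again a minimizer. By
theorem \ref{marchal} all three curves bounce, and hence they have the same
$\theta$. Thus $\mathcal G$ has finitely many points over each $(t_0,y)$.

To apply Fubini's theorem we check that $\mathcal G$ is measurable. The
function $V(0,\cdot)$ is upper semicontinuous on $\tO$, as one sees by
moving the initial point of a curve. The functional $\hat A$, extended by
$+\infty$ to non-admissible curves, is Borel for the topology of locally
uniform convergence. So the minimizers under consideration form a Borel set
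in a Polish space of curves, on which $(t_0,y,\theta)$ is a Borel function.
Its image $\mathcal G$ is a Souslin set, and is therefore Lebesgue
measurable.

\textsl{Step 2: the points $(t_0,y,p,H_0)$ lie on countably many Lipschitz
graphs over $(t_0,y)$.}
We adapt the argument of Mather's graph theorem \cite{Mat}. Choose $\tau>0$
so small that $t_0$ is the only collision time in $[t_0-2\tau,t_0+2\tau]$.
For small $(s,\xi)\in\R\times\Delta_I$, replace the arc
$\gamma|_{[t_0-\tau,t_0]}$ by its translate $\gamma(\cdot-s)+\xi$. Connect
this translate to $\gamma(t_0-2\tau)$ by a smooth variation of the
collision-free arc $\gamma|_{[t_0-2\tau,t_0-\tau]}$.

The translation leaves the singular terms of (\ref{split}) unchanged. So
the action of the new curve, up to its arrival at $y+\xi$ at time $t_0+s$,
is smooth in $(s,\xi)$. By the first variation formula its differential at
the origin is $p\cdot\xi-H_0s$. The same construction applies after $t_0$,
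with the opposite differential. All these curves lift, with the moved
endpoint on the local sheet through $\tg(t_0)$.

Regard $V$ as a function on this sheet. The curves after $t_0$ bound $V$
from above. The curves before $t_0$ bound it from below, because $\tg$ is a
minimizer. We obtain an integer $C$, depending on $\tg$, such that
\[\left|V(t_0+s,y+\xi)-V(t_0,y)+p\cdot\xi-H_0s\right|\leq C\,|(s,\xi)|^2
\qquad\text{for }|(s,\xi)|\leq1/C.\]
Suppose that two points $Z=(t_0,y)$ and $Z'$ of the same sheet satisfy this
with the same $C$, and that $d=|Z-Z'|\leq1/(2C)$. Expand $V$ at $Z'$ and at
$Z'+\zeta$ around $Z$, and at $Z'+\zeta$ around $Z'$, where $|\zeta|=d$.
Comparison shows that the two differentials differ by at most $6Cd$. This
gives countably many Lipschitz graphs, and each of them can be extended
over all of $\R\times\Delta_I$.

\textsl{Step 3: conclusion.}
By (\ref{energy}), one of the $m$ energies $e_\lambda$ is determined by the
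others and by $(y,p,H_0)$. By step 2, the tuples $(t_0,y,p,e,\theta)$ are
therefore covered by countably many locally Lipschitz images of
$\mathcal G\times\R^{m-1}$. By step 1, this is a null subset of a manifold
of dimension
\[1+(2N-2m)+m+(m-1)=2N.\]
So the tuples form a set of zero $2N$-dimensional Hausdorff measure.

Finally, $x=\gamma(0)$ is a locally Lipschitz function of the tuple. Indeed,
lemma \ref{binary} with time reversed gives the state at a time
$t_0-\tau$, and between $0$ and $t_0-\tau$ the motion has no collision.
Hence the configurations $x$ form a null set in $E^N$.
\qed

\subsection{Periodic motions and multivalued weak KAM solutions}

\textsl{Proof of corollary \ref{periodic}.}
Fix a parity constraint and $\varepsilon\in(\Z/2\Z)^k$. Consider the lifted
curves on $\R$ such that
\[\gamma(t+T)=e^{i\phi}\gamma(t),\qquad
w_l(t+T)=(-1)^{\varepsilon_l}\,e^{i|\Gamma_l|\phi/2}\,w_l(t),\]
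where $|\Gamma_l|$ is the number of pairs in $\Gamma_l$. By lemma
\ref{lift}(c), some of them have finite action $A$ over a period. The
action is coercive, because
$|e^{i\phi}-1|\,|\gamma(0)|\leq(2TA)^{1/2}$. By lemma \ref{lift}(b) there
is a minimizer.

On every interval $[t,t+T]$ this curve also minimizes with fixed ends, and
$\gamma(t)\in\Omega$ for almost every $t$. By theorem \ref{marchal} it is a
regularized motion with $\sum_{\Gamma_l}n_{ij}=\varepsilon_l$ for all $l$.
The count is the same as in theorem \ref{main}. For a homographic motion
all the $n_{ij}$ are equal, which leaves only two parity vectors.
\qed

\textsl{Proof of corollary \ref{wkam}.}
Let $u=V(0,\cdot)$ on $\tO$. We have
\[\partial_sS(s,x)=-H(x_*,\dot x_*)+\ddot x_*\cdot(x-x_*),\]
which tends to $-h$ as $s\to+\infty$ when $x-x_*(s)=O(s^{1/2})$. So
delaying an admissible curve by a time $t$ keeps it admissible and adds
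$ht$ to $\hat A$. Hence $V(t,\tilde x)=u(\tilde x)+ht$. The stated
inequality follows by concatenating curves, and equality holds along the
minimizers of lemma \ref{exist}.

Suppose that $u\circ\sigma=u$ for a nontrivial change of signs $\sigma$. By
proposition \ref{null} there is a collision-free minimizer $\tg$ starting
at time $0$. Then $\sigma\tg$ also gives equality on $[0,1]$. Following
this arc by a minimizer which starts at $\sigma\tg(1)$ at time $1$, we get
a minimizer. Its projection is a regularized motion equal to $\gamma$ on
$[0,1]$, hence equal to $\gamma$ for all time. So this minimizer is
$\sigma\tg$. But $\sigma\tg$ is not admissible, since one of the limits of
$w_l/|w_l|$ has the wrong sign.
\qed

\end{document}
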